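\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Solitonic Gluons: Exact Binding Range and Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a guided bright beam, a {\em solitonic gluon}, binds dark solitons in a photorefractive medium. For every saturation $0<s<1$, stationary bound states exist if and only if the propagation constant satisfies $\max\{\lambda_0(s),2s-1\}<\lambda<1$, where $\lambda_0$ is the bifurcation point of the guided mode. We also prove that every two-soliton bound state is mirror symmetric and has an exponentially growing symmetry-breaking mode. The proofs involve no small parameter.
\end{abstract}

\maketitle

Dark solitons in a local defocusing medium repel each other \cite{review}, so a second field is needed to hold them together. Ostrovskaya, Kivshar, Chen, and Segev \cite{gluons} showed that out-of-phase bright beams guided by the solitons can supply the missing attraction. They named these beams solitonic gluons, and observed that they reduce the separation of two dark solitons in a photorefractive crystal. The theory \cite{gluons,waveguides} rests on an interaction energy calculated for weak saturation and weakly overlapping solitons, and on numerical solutions. It does not decide for which parameters the forces can be balanced, or whether the balance is stable.

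More is known for cubic nonlinearities. In the integrable Kerr (Manakov) limit the bound states are explicit \cite{sheppard}, and Barashenkov and Woodford \cite{barashenkov} classified them completely. For each admissible propagation constant they form a continuous family, ranging from a symmetric pair to very asymmetric ones. Dark-bright pairs have also been studied in Bose-Einstein condensates \cite{yan}. Katsimiga {\em et al.} \cite{kats1,kats2} found numerically that unequal cubic coefficients can destabilize the symmetric pair, which may then exchange stability with an asymmetric one. A recent existence proof for nonintegrable cubic systems \cite{lopez} concerns single dark-bright solitons. To our knowledge, neither the existence nor the stability of the bound states has been settled analytically for the saturable model of Ref.~\cite{gluons}.

In this Letter we answer both questions for soliton pairs, at arbitrary saturation, beam power, and separation. Two incoherently coupled beams in a defocusing photorefractive medium obey the normalized equations \cite{christo,gluons}
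\begin{equation}
\label{model}
iu_z+\tfrac12u_{xx}-\frac{Iu}{1+sI}+u=0,\qquad
iw_z+\tfrac12w_{xx}-\frac{Iw}{1+sI}+\lambda w=0,
\end{equation}
where $I=|u|^2+|w|^2$, $0<s<1$, and $\lambda<1$. By a {\em bound state of $N$ solitons} we mean a real, $z$-independent solution with $u^2\to1/(1-s)$ and $w\to0$ as $|x|\to\infty$, whose dark component $u$ has $N\geq2$ zeros. (A complex stationary solution with constant limits carries no flux, so it is real up to constant phases.) Let $u_0$ be the scalar black soliton, and let $\lambda_0(s)<1$ be the lowest eigenvalue of $-\frac12\partial_x^2+u_0^2/(1+su_0^2)$. We prove the following for every $s\in(0,1)$.

\medskip
\noindent{\bf (A)} {\em Bound states exist if and only if}
\begin{equation}
\label{window}
\max\{\lambda_0(s),\,2s-1\}<\lambda<1 .
\end{equation}
{\em Inside this range there is a bound state with $N=2$. Outside it there is none with any $N\geq2$. For $s\geq5/6$ the lower limit is $2s-1$, which then strictly exceeds $\lambda_0(s)$.}

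\medskip
\noindent{\bf (B)} {\em In every bound state with $N=2$, after a translation, $u$ is even and $w$ is odd with a single node. Every such state is linearly unstable: it has a localized mode growing as $e^{\Lambda z}$, $\Lambda>0$, whose intensity perturbation is odd in $x$.}
\medskip

We first reduce the stationary problem to three first-order equations and exclude $\lambda\leq2s-1$. We then show that, for $\lambda>2s-1$, neighboring stationary solutions, viewed as orbits in the $(u,w)$ plane, cannot focus at or before the first node of $w$. The remaining statements follow from this property. In the Kerr limit the orbits focus exactly at the node, as is known from the theory of kinks with the same stationary equations \cite{ito,woodford}.

To begin, we measure the fields in units of $(1-s)^{-1/2}$, $x$ in units of $[2(1-\lambda)]^{-1/2}$, and $z$ in units of $(1-\lambda)^{-1}$. We write $\Phi=(u,w)$, $r=|\Phi|$, $n=1-r^2$, and $y=sn$. Stationary solutions satisfy
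\begin{equation}
\label{stat}
u''=-fu,\qquad w''=(1-f)w,\qquad
f=\frac{\kappa^2n}{2(1-y)},\qquad \kappa^2=\frac{2(1-s)}{1-\lambda}.
\end{equation}
Here $\kappa$ is the ratio of the linear decay rates of the dark and bright tails, and $\kappa>1$ is equivalent to $\lambda>2s-1$. Solutions that tend to the background have the first integral $|\Phi'|^2=g^2+w^2$, where $g^2=\int_0^nf\,dn$. Explicitly,
\begin{equation}
\label{gh}
g=\frac{\kappa}{2}\,nh,\qquad h^2=\int_0^1\frac{2t\,dt}{1-yt},\qquad
\gamma\equiv\frac{dg}{dn}=\frac{\kappa}{2}\,q,\qquad q=\frac{\Gamma}{h},\qquad \Gamma=\frac1{1-y}.
\end{equation}
Thus $f=2g\gamma$ and $g\gamma_n=\kappa^2(\Gamma^2-q^2)/4$. For a nonconstant solution, $(r^2)''=2|\Phi'|^2+2w^2-2fr^2$ is positive wherever $r\geq1$. Hence $r$ has no local maximum with $r\geq1$, and all bound states have $r<1$.

We need some elementary bounds for $0<y<1$. The series $h^2=\sum_{k\geq0}2y^k/(k+2)$ shows that $(1-y)h^2$ decreases with $y$ and is at most $1-y/3$. In particular, $q$ increases with $y$. By Kaluza's theorem \cite{kaluza}, if a power series has positive log-convex coefficients and constant term 1, then all nonconstant coefficients of its reciprocal are nonpositive. This applies to $1/h^2$, and the binomial series transfers the property to $1/h=1-y/3-y^2/12-23y^3/540-\dots$. Therefore
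\begin{equation}
\label{bounds}
\frac1h\leq1-\frac y3-\frac{y^2}{12}-\frac{y^3}{24},\qquad
\frac{3}{3-2y}\leq q\leq\frac{1-y/3}{1-y},\qquad
q\geq\Big(1+\frac y3\Big)h .
\end{equation}
The two lower bounds on $q$ follow from $q^{-2}\leq(1-y)(1-y/3)$ and $q=h/[(1-y)h^2]$. We also have
\begin{equation}
\label{basic}
2\kappa r+g>4\gamma r^2\qquad(0<r<1).
\end{equation}
Indeed, this reads $1+nh/(4r)>qr$. Since $n\geq y$, it suffices to check it at fixed $y$ with $n=y$, where it becomes $yh/2>1-\sqrt{1-y}$. The squares of these two sides vanish at $y=0$, and the ratio of their derivatives is $(1+\sqrt{1-y})/(2\sqrt{1-y})>1$.

Next, we introduce an angle $\chi$ of Pr\"ufer type, suggested by the first-order (Bogomolny) equations of the Kerr limit \cite{woodford}. Let $C=\cos\chi$, $S=\sin\chi$, ${\bf e}=(C,S)$, ${\bf e}_\perp=(-S,C)$, and $\Phi=X{\bf e}+Y{\bf e}_\perp$, so that $Y=wC-uS$. Consider the system
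\begin{equation}
\label{first}
\Phi'=-g\,{\bf e}+w\,{\bf e}_\perp,\qquad \chi'=2\gamma Y-S .
\end{equation}
Differentiating, with $n'=2gX-2wY$, shows that its solutions satisfy Eqs.~(\ref{stat}). The equilibrium $(u,w,\chi)=(1,0,0)$ has eigenvalues $\kappa$, $1$, and $-\kappa-1$. Its unstable manifold ${\cal M}$ is locally a smooth graph $\chi(u,w)$, odd in $w$, with $\chi_w(1,0)=\kappa/(\kappa+2)$. The unstable manifold of $\Phi=(1,0)$ in Eqs.~(\ref{stat}) is also two-dimensional. Hence every solution that leaves this background solves Eqs.~(\ref{first}) for all $x$ and lies on ${\cal M}$. Unless $w\equiv0$, its bright component has no nodes near $x=-\infty$, and we take $w>0$ there.

Wherever $S>0$ and $Y>0$, we put $a=Y/S$, $d=w/S$, $\alpha=2/(\kappa a)$, and $\mu=1-\gamma a=1-q/\alpha$. Then
\begin{equation}
\label{ad}
\begin{gathered}
u=dC-a,\qquad X=d-aC,\qquad r^2=a^2+d^2-2adC,\\
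a'=2d\mu,\qquad d'=-g+2dC\mu,\qquad \chi'=(2\gamma a-1)S,\qquad \alpha'=\kappa d\alpha(q-\alpha).
\end{gathered}
\end{equation}
As $x\to-\infty$, we have $d\to1+2/\kappa$, $\alpha\to1$, and $\mu\to0$.

These equations fix the nodal structure. We call a maximal interval with $w\neq0$ a {\em lobe}. Since $Y'=2w-(C+2\gamma X)Y$, the inequality $Y>0$ persists along a lobe with $w>0$, including its endpoint. On the first lobe we have $0<\chi<\pi$, because $\chi'=2\gamma w>0$ at $\chi=0$, while $\chi=\pi$ would give $Y<0$. Suppose this lobe ends at a node $x_1$. There $Y=-uS>0$ and $w'=-gS<0$, so $S>0$ and $-1<u<0$. Consequently $r<1$ on the whole lobe.

In a bound state, the same reasoning applies to each later lobe after the change $\Phi\to-\Phi$, with $\chi$ redefined by the first of Eqs.~(\ref{first}). Such a lobe starts with $u>0$, $S<0$, and $Y>0$. If it ends at a node, it does so with $S>0$ and $u<0$. Thus the sign of $u$ alternates at the nodes of $w$. On a first lobe with $r\leq1$, moreover, $u$ has at most one zero, since $u=0$ implies $C=Y/w>0$ and $u'=-gC-wS<0$. It follows that {\em in a bound state $w$ has at least one node, and it has exactly one if $N=2$.}

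The first estimate is
\begin{equation}
\label{cone}
KY>rS,\qquad K=\max\{1,\kappa\},
\end{equation}
on any of these lobes with $r<1$. It holds at the start of the lobe. At a first point of equality we would have $S>0$ and $r=Ka\geq a$, whence $d\geq2aC$. Then $(r^2)'=2adS^2-2g(d-aC)\leq d(2a-g)$, and Eq.~(\ref{basic}) gives
\[
(K^2a^2-r^2)'\geq d\,(4Kr-4\gamma r^2-2a+g)\geq d\,(2Kr-4\gamma r^2+g)>0 .
\]
This is impossible at a first point of equality, so Eq.~(\ref{cone}) holds.

We can now exclude $\kappa\leq1$. In this case $K=1$, so just before any node we have $a>r$, that is, $2aC-d>0$. Hence $C\geq0$ at the node. If $C=0$ there, then $a=r$ and $(2aC-d)'=2r-4\gamma r^2+g>0$, which would make $2aC-d$ negative just before the node. Therefore $C>0$, and $uu'=-guC>0$ at every node of a bound state. The mirror image of a bound state is again a bound state, so also $uu'<0$ at every node, a contradiction. Thus {\em no bound state exists for $\lambda\leq2s-1$.}

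From now on $\kappa>1$, and we consider any orbit on ${\cal M}$ whose first lobe ends at a node $x_1$. The second estimate is
\begin{equation}
\label{alpha}
1+\frac{y^2}{12}<\alpha<\Gamma+q\qquad(x<x_1).
\end{equation}
The upper bound is obvious if $\alpha\leq2$, so let $\alpha>2$. Equation~(\ref{cone}) gives $n>1-4/\alpha^2$. Since $q(y)\leq q(s)$, the equation for $\alpha$ gives $\alpha<q(s)\leq(1-s/3)/(1-s)$, that is, $s>3(\alpha-1)/(3\alpha-1)$. Multiplying the two inequalities, we obtain
\[
\Gamma>\frac{(3\alpha-1)\alpha^2}{D}\geq\frac{3\alpha-1}{5},\qquad
D=2\alpha^2+12\alpha-12=5\alpha^2-3(\alpha-2)^2 .
\]
By Eq.~(\ref{bounds}), $q\geq3\Gamma/(\Gamma+2)\geq(3\alpha-1)/(\alpha+3)$. Therefore
\[
\Gamma+q-\alpha>\frac{(3\alpha-1)\alpha^2}{D}+\frac{3\alpha-1}{\alpha+3}-\alpha
=\frac{(\alpha-2)^2(\alpha^2+3)}{(\alpha+3)D}>0 .
\]

For the lower bound, consider first the initial part of the lobe, where $u'<0$. Equations~(\ref{ad}) give $(n-ag)'=2a\mu u'$. Wherever $n-ag\leq0$ we have $\alpha\leq h<q$, so $\mu<0$ and this derivative is positive. If this happened at one point, $n-ag$ could not tend to zero as $x\to-\infty$. Hence $\alpha>h>1+y/3$ on this part.

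Suppose now that $u'$ vanishes before $x_1$. At that point $gC=-wS<0$, so $u=dC-a<0$ and $u''>0$. On the rest of the lobe, therefore, $u'>0$, $C<0$, and $a,d<r<1$. Let $b=n(n+4d)/12$. Since $n+4d<1-r^2+4r<4$, we have $sb<y/3$, and thus $\alpha>1+sb$ initially. At a first point of equality, $1<\alpha<1+y/3<q$. Using $n'\leq2g$ and $d'\leq-g+\kappa d(q-\alpha)$, we find $b'\leq\kappa dn(h+q-\alpha)/3$, so that
\[
(\alpha-1-sb)'\geq\kappa d\,\big[(\alpha-y/3)(q-\alpha)-yh/3\big].
\]
The bracket is concave in $\alpha$. By Eq.~(\ref{bounds}), at $\alpha=1+y/3$ it is at least $h-1-y/3>0$. At $\alpha=1$ it is also positive, because $q-1\geq yh/3+h-1\geq2yh/3$. Equality is therefore never reached, and $\alpha>1+sn^2/12\geq1+y^2/12$. This proves Eq.~(\ref{alpha}).

The purpose of this estimate is to show that
\begin{equation}
\label{P}
P\equiv(\alpha-q)(\alpha-2q)-(\Gamma^2-q^2)<0\qquad(x<x_1).
\end{equation}
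As $P$ is convex in $\alpha$, we need only check the ends of the interval (\ref{alpha}). At the upper end, $P=-q(\Gamma-q)<0$. At the lower end, $(1-y)^2P=\beta^2-3\beta/h+3/h^2-1$, where $\beta=(1-y)(1+y^2/12)\leq1/h$. This expression increases with $1/h$, and the first bound in Eq.~(\ref{bounds}) gives
\[
(1-y)^2P\leq-\frac{y^3}{144}\Big(30-13y+\frac{y^2}{2}-\frac{y^3}{4}\Big)<0 .
\]

We come to the central property: {\em along the orbit, ${\cal M}$ is locally a graph over the $(u,w)$ plane for all $x\leq x_1$, including the node itself.} As long as it is such a graph, write $\nabla\chi=\xi\,{\bf e}+\zeta\,{\bf e}_\perp$, and let ${\bf V}(u,w)=-g\,{\bf e}+w\,{\bf e}_\perp$. The identity ${\bf V}\cdot\nabla\chi=\chi'$ gives $g\xi=w\zeta-\chi'$, so the graph property can fail only if $\zeta$ diverges. With $\partial={\bf e}_\perp\cdot\nabla$, we have
\[
\partial n=-2Y,\qquad \partial Y=1-\zeta X,\qquad
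\partial{\bf V}=(2\gamma Y-w\zeta)\,{\bf e}+(C-g\zeta)\,{\bf e}_\perp .
\]
Applying $\partial$ to ${\bf V}\cdot\nabla\chi=2\gamma Y-S$ gives $\zeta'=\partial(2\gamma Y-S)-\partial{\bf V}\cdot\nabla\chi-\chi'\xi$. This is the Riccati equation
\begin{equation}
\label{zeta}
\zeta'=g\zeta^2-2(\gamma X+C)\zeta+2\gamma-4\gamma_nY^2+\frac1g(w\zeta-\chi')(w\zeta-\chi'-2\gamma Y).
\end{equation}
We substitute $\zeta=1/d+\eta$. The last two factors become $w\eta+2\mu S$ and $w\eta+2(2\mu-1)S$. Furthermore, $(1/d)'=g/d^2-2\mu C/d$ and $\mu(2\mu-1)-g\gamma_na^2=P/\alpha^2$. We obtain
\begin{equation}
\label{eta}
\eta'=Q\eta+\frac{4S^2}{g\alpha^2}\,P,\qquad
Q=g\eta+\frac{2g}{d}-2\gamma X-2C+\frac{wS}{g}\,(d\,\eta+6\mu-2).
\end{equation}

As $x\to-\infty$, both $\zeta$ and $1/d$ tend to $\kappa/(\kappa+2)$. Hence $\eta\to0$, and $Q<0$ for large negative $x$. A positive value of $\eta$ in that region would increase toward $x=-\infty$, which is impossible. Since $P<0$, it follows that $\eta<0$ for as long as it exists on the lobe. The coefficient $(g^2+w^2)/g$ of $\zeta^2$ in Eq.~(\ref{zeta}) is positive, so $\zeta$ can diverge only to $+\infty$ as $x$ increases. The bound $\zeta<1/d$ excludes this for $x<x_1$.

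At $x_1$ the coefficients of Eq.~(\ref{zeta}) are analytic. A divergence there would thus be a simple pole, $\zeta=1/[g(x_1)(x_1-x)]+O(1)=1/d+O(1)$, and $\eta$ would be bounded. But then Eq.~(\ref{eta}) would give $(\ln|\eta|)'\geq Q=2/(x_1-x)+O(1)$, so that $|\eta|\to\infty$. This contradiction proves the central property. Saturation is essential here. For $s=0$ one has $P=\eta=0$, and $\zeta=1/d$ does diverge at the node.

To locate the bound states, we label the orbits on ${\cal M}$ by the point where they leave a small semicircle, $\Phi(0)=(1-\epsilon\cos\theta,\epsilon\sin\theta)$, $0\leq\theta\leq\pi$. The orbit $\theta=0$ is the black soliton. Let ${\cal A}\subset(0,\pi)$ be the open set of those $\theta$ for which $w$ has a node. It contains no $\theta$ near $\pi$, where $r(0)>1$. As $\theta\to0$, the ratio $w/w(0)$ converges, locally in $C^1$, to the solution $\psi$ of $\psi''=(1-f)\psi$ on the black soliton that decays at $-\infty$. By Sturm's theorem, $\psi$ has a zero if and only if $\lambda>\lambda_0$.

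If $\theta$ approaches a boundary point of ${\cal A}$ in $(0,\pi)$, then $x_1\to\infty$. The limiting orbit has $w>0$ and $r\leq1$ everywhere, and we claim that it tends to $(-1,0)$. Its dark component is concave and decreasing until it reaches its only zero. Afterwards it is negative, convex, and bounded, so it decreases to a negative limit. Since $u'''$ is bounded, $u''\to0$, and hence $n\to0$. Then $w$ and $w''$ have a common limit, which must be zero, as claimed.

The Jacobian $J=u_\theta w'-w_\theta u'$ is positive on the semicircle, which the flow crosses outward. By the central property it stays positive up to and including $x_1$. Its value is unchanged if the $\theta$-derivatives are taken at fixed $x_1(\theta)-x$, as we now do. At the node, $w_\theta=0$ and $w'<0$, so $u_\theta<0$. The same holds at any point with $u'=0$, because there $C<0$ and $w'<0$. The minimum of $u$ over $x\leq x_1$ is attained at a single point, of one of these two types. Hence {\em both $u(x_1)$ and $\min_{x\leq x_1}u$ strictly decrease with $\theta$ on each component of ${\cal A}$.}

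Let $\theta$ decrease to the left end of a component. Then $\min u$ increases, so the first lobes stay away from $(-1,0)$. Since both the boundary orbits and the black soliton tend to this point, $x_1$ remains bounded. The left end must therefore be $\theta=0$, and $\psi$ must have a zero. Thus ${\cal A}$ is empty for $\lambda\leq\lambda_0$, and {\em the condition (\ref{window}) is necessary.} For $\lambda>\lambda_0$ the zero of $\psi$ persists at small $\theta$, so ${\cal A}$ is a single interval $(0,\theta_*)$.

The symmetry statement in (B) follows at once. Place the only node of a two-soliton state at the origin. The solutions $(u(x),w(x))$ and $(u(-x),-w(-x))$ both correspond to points of ${\cal A}$, and they have the same value of $u$ at the node. By monotonicity they coincide.

To prove that the condition (\ref{window}) is sufficient, we follow the sign of $u'(x_1)$ across ${\cal A}$. It is negative for small $\theta$, since the black soliton is strictly decreasing. On the other hand, wherever $u<0$ and $\chi\leq\pi/2$, we have $a\geq|u|$, and therefore
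\begin{equation}
\label{turn}
\chi'\geq(\kappa|u|-1)S .
\end{equation}
The orbit $\theta_*$ tends to $(-1,0)$, and $\kappa>1$. By Eq.~(\ref{turn}) it reaches a point with $u<-1/\kappa$ and $\chi>\pi/2$. Nearby orbits do the same before their node. If such an orbit had $u'(x_1)\leq0$, convexity would keep $u<-1/\kappa$ up to $x_1$. Equation~(\ref{turn}) would then keep $\chi>\pi/2$, giving $u'(x_1)=-gC>0$, a contradiction. So $u'(x_1)>0$ near $\theta_*$, and $u'(x_1)=0$ for some $\theta\in{\cal A}$. Reflecting this orbit about $x_1$, with $w\to-w$, yields a bound state with $N=2$.

To complete (A), we compare the two thresholds. Set $\lambda=2s-1$, i.e., $\kappa=1$, and use $n=1-u^2$ as a trial function on the black soliton. With $dx=-du/g$ and $dg/du=-uq$, an integration by parts gives, for $s\geq5/6$,
\[
\int\big[n'^2+(1-f)n^2\big]dx
=2\int_0^1q\big[\tfrac43u^4+2n-(2s+1)n^2\big]du
\leq\tfrac43\int_0^1q\,(-1+5u^2-2u^4)\,du .
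\]
The last polynomial changes sign once, from negative to positive. The function $q^2(1+5u^2)=(6-5n)/[(1-sn)(1-y)h^2]$ decreases with $u$. Hence the right side is at most a positive multiple of
\[
\int_0^1\frac{-1+5u^2-2u^4}{\sqrt{1+5u^2}}\,du
=\frac{43\sqrt6}{100}-\frac{153\ln(\sqrt5+\sqrt6)}{100\sqrt5}<1.054-1.056<0 .
\]
Thus $\lambda_0<2s-1$ for $s\geq5/6$, which corresponds to a background of at least five times the dark irradiance. At such saturation a dark soliton still guides a weak beam, but no bound states exist near the bifurcation point.

Finally, we turn to stability. Let $\Phi$ be a two-soliton state with its node at $x=0$. A small perturbation ${\bf p}+i\tilde{\bf p}$ obeys ${\bf p}_z=L_-\tilde{\bf p}$ and $\tilde{\bf p}_z=-L_+{\bf p}$, where
\begin{equation}
\label{L}
L_-=-\partial_x^2+{\rm diag}(-f,\,1-f),\qquad L_+=L_-+B^*B,\qquad B{\bf p}=\sqrt{2f_n}\;\Phi\cdot{\bf p}.
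\end{equation}
We work in the invariant space of square-integrable perturbations with an odd first component and an even second component. The operator $B$ maps this space into odd functions. Here $L_-$ has at least two negative eigenvalues. One is $-1$, with eigenfunction $(w,0)$. Another belongs to the even ground state of $-\partial_x^2+1-f$, which lies below the one-node zero mode $w$. Since $f$ decays exponentially, the negative spectral subspace ${\cal N}$ of $L_-$ is finite-dimensional. We denote by $-\nu$ the negative eigenvalue closest to zero.

In contrast, $L_+=-\partial_x^2+M$ has no negative spectrum in this space. By the central property, the Jacobian matrix $T$ of ${\bf V}$ is bounded along the orbit for $x\leq0$. It is symmetric, because the unstable manifold of a Hamiltonian saddle is Lagrangian. Differentiating $T{\bf V}=-f\Phi+(0,w)$ with respect to $\Phi$ gives $T'+T^2=M$. Therefore
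\begin{equation}
\label{square}
\langle{\bf v},L_+{\bf v}\rangle=2\int_{-\infty}^0|{\bf v}'-T{\bf v}|^2dx+2\,{\bf v}(0)\cdot T(0){\bf v}(0).
\end{equation}
By parity, ${\bf v}(0)$ is parallel to $\Phi'(0)=(0,w'(0))$, and $T(0)\Phi'(0)=\Phi''(0)$ is orthogonal to it. The boundary term thus vanishes. Hence $L_+\geq0$, and its kernel is spanned by the translation mode $\Phi'$. The essential spectrum starts at $1$, so $L_+\geq\delta$ on the orthogonal complement of $\Phi'$, for some $\delta>0$.

Such a mismatch between $L_+$ and $L_-$ is the instability mechanism of Jones and Grillakis \cite{jones,grillakis}; see Ref.~\cite{jackson} for scalar waves on a background. In our case the continuous spectrum of $L_-$ reaches zero, so we give a direct argument of Birman-Schwinger type. For $\Lambda>0$, split $R=L_-(L_-^2+\Lambda^2)^{-1}=R_+-R_-$ into its positive and negative parts, and define
\[
G(\Lambda)=1+BRB^*,\qquad G_+=1+BR_+B^* .
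\]
Suppose that $G(\Lambda)\geq0$. Then $\|G_+^{-1/2}BR_-^{1/2}\|\leq1$, so that $\langle B{\bf p},G_+^{-1}B{\bf p}\rangle\leq\langle{\bf p},R_-^{-1}{\bf p}\rangle$ for ${\bf p}\in{\cal N}$. Put $H=G_+^{-1}B{\bf p}$ and ${\bf v}={\bf p}-R_+B^*H$. Then $B{\bf v}=H$ and $\|{\bf v}\|\geq\|{\bf p}\|$. Using $R_+L_-R_+\leq R_+$, and $R_-^{-1}=|L_-|+\Lambda^2|L_-|^{-1}$ on ${\cal N}$, we find
\[
\langle{\bf v},L_+{\bf v}\rangle\leq\langle{\bf p},L_-{\bf p}\rangle+\langle H,G_+H\rangle
\leq\Lambda^2\langle{\bf p},|L_-|^{-1}{\bf p}\rangle\leq\frac{\Lambda^2}{\nu}\|{\bf v}\|^2 .
\]
These vectors ${\bf v}$ form a space of dimension at least two, so a nonzero one is orthogonal to $\Phi'$. This forces $\Lambda^2\geq\nu\delta$.

Consequently, $G(\Lambda)$ has negative spectrum for $\Lambda^2<\nu\delta$. It is norm continuous in $\Lambda>0$ and tends to $1$ as $\Lambda\to\infty$. Its essential spectrum lies in $[1,\infty)$, because $R_-$ has finite rank. Hence $G(\Lambda)H=0$ for some $\Lambda\geq\sqrt{\nu\delta}$ and some odd $H\neq0$. The functions
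\[
{\bf p}=-RB^*H,\qquad \tilde{\bf p}=-\Lambda(L_-^2+\Lambda^2)^{-1}B^*H
\]
satisfy $B{\bf p}=H$, $L_-\tilde{\bf p}=\Lambda{\bf p}$, and $-L_+{\bf p}=\Lambda\tilde{\bf p}$. They form a localized growing mode whose intensity perturbation $2\Phi\cdot{\bf p}$ is odd and nonzero. This completes the proof of (B).

The growing mode has the opposite parity to the bound state. An input with exactly even $u$ and odd $w$, like the one simulated in Ref.~\cite{gluons}, does not excite it. The instability is also compatible with the reduced repulsion observed there over a finite crystal length. We have not addressed the uniqueness of the pair at a given $\lambda$, the existence or stability of states with $N\geq3$ inside the range (\ref{window}), or the focusing case.

In conclusion, we have found the exact range in which solitonic gluons bind dark solitons in a photorefractive medium. Besides the waveguide threshold $\lambda_0$ there is a second threshold, $\lambda=2s-1$, which takes over at strong saturation: the bright tails must decay more slowly than the linear dark tails. Any amount of saturation removes all the asymmetric pairs of the Kerr limit and makes every remaining pair linearly unstable to symmetry breaking.

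\end{document}
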